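\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\zet}{\mathbb{Z}}
\DeclareMathOperator{\cof}{cof}

\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Non-vanishing higher derived limits from random reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marde\v{s}i\'c and Prasolov connected the additivity of strong homology with the derived limits of an inverse system $\mathbf A$ indexed by $\omega^\omega$. Veli\v{c}kovi\'c and Vignati proved that each $\lim^n\mathbf A$, for $n\geq 1$, is consistently nonzero. They used weak diamonds to pass from one dimension to the next. We give a short, self-contained proof of their theorem which needs no guessing principle. It shows that $\lim^n\mathbf A\neq 0$ after adding at least $\aleph_n$ random reals to any model of $\mathfrak b=\mathfrak d=\aleph_n$.
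\end{abstract}

\keywords{derived limits, strong homology, random reals, free sets}
\subjclass[2020]{Primary: 03E35, 03E75, 18G10}
\maketitle

\section{Introduction}

This paper concerns the derived limits of the inverse system of abelian groups $\mathbf A$, whose definition is recalled in \S\ref{S.prel}. By a result of Marde\v{s}i\'c and Prasolov (\cite{MP}), if ${\lim}^n\mathbf A\neq 0$ for some $n\geq 1$, then strong homology is not additive. They derived ${\lim}^1\mathbf A\neq 0$ from the Continuum Hypothesis. Dow, Simon and Vaughan (\cite{DSV}) derived it from $\mathfrak d=\aleph_1$ and refuted it from the Proper Forcing Axiom. Bergfalk (\cite{Bergfalk}) obtained the consistency of ${\lim}^2\mathbf A\neq 0$, and models in which all the higher derived limits of $\mathbf A$ vanish were found in \cite{BLH} and \cite{BHLH}. Non-vanishing in an arbitrary degree is the main theorem of \cite{VV}, and our purpose is to give it a simpler proof.

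\begin{theoremi}[Veli\v{c}kovi\'c--Vignati]\label{T.main}
Let $n$ be a positive integer. If $\ZFC$ is consistent, then so is $\ZFC+{\lim}^n\mathbf A\neq 0$.
\end{theoremi}

Veli\v{c}kovi\'c and Vignati assume $\mathfrak b=\mathfrak d=\aleph_n$ and, for each $k<n$, weak diamond on $\{\alpha<\omega_{k+1}\colon\cof(\alpha)=\omega_k\}$. To go up one dimension, they build a binary tree of coherent families with the help of Goblot's theorem, and use weak diamond to select a nontrivial branch. A separate forcing argument makes the hypotheses hold together. These hypotheses were weakened by Casarosa (\cite{Casarosa}), Casarosa and Lambie-Hanson (\cite{CLH}) and Bannister (\cite{Bannister}). Non-vanishing in many degrees at once was obtained in \cite{CLH} and \cite{BM}, and for $n=2$ there is an argument from $\clubsuit$ (\cite{CasarosaClub}). All the proofs for general $n$ that we know of rest on stepping up with guessing principles.

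We work directly in dimension $n$. A single recursion along a scale produces a coherent family $(\varphi_u\colon u\in[\omega_n]^n)$ in which many of the $\varphi_u$ carry an arbitrarily prescribed real $r_u$. We take the $r_u$ to be mutually random. If the family were trivial, each $\varphi_u$ would be, modulo finite, an alternating sum of functions attached to the $(n-1)$-element subsets of $u$. Each of these functions depends on only countably many of the random reals. A free set argument then finds $u$ such that $\varphi_u$ carries $r_u$ while none of the summands depends on $r_u$, which is impossible. The only results we quote are the consistency of $\mathfrak b=\mathfrak d=\aleph_n$ and textbook properties of measure algebras. Our model differs from that of \cite{VV}, and we do not reprove the implication from weak diamonds established there.

Several of the ingredients have earlier sources. The use of a scale follows \cite{Bergfalk} and \cite{VV}. For $n=1$, prescribing values on a set almost disjoint from the earlier domains is done in \cite[\S3]{VV}. Without the prescribed values, our recursion is an unwound form of the proof of Goblot's theorem (\cite{Goblot}; compare \cite[Proposition 2.7]{CLH}). Lemma~\ref{L.order} adapts the argument behind Kuratowski's free set theorem (\cite{Kuratowski}), and its nested enumerations are close to the iterated ladders of \cite{BergfalkAlephs}. Generic reals play a similar role in the theorem of Bergfalk, Lambie-Hanson and \v{S}aroch that adding enough Cohen reals makes a nonfree abelian group non-Whitehead (\cite[Theorem 6.1]{BLHS}).

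In \S\ref{S.prel} we define ${\lim}^n\mathbf A$ and prove the free set lemma. In \S\ref{S.A} we construct the coherent family, and we deduce ${\lim}^n\mathbf A\neq0$ from an independence property of the reals $r_u$. In \S\ref{S.cons} we check that random reals have this property.

\section{Preliminaries: derived limits and free sets}\label{S.prel}

We write $=_*$, $\leq_*$ and $<_*$ when the corresponding relation between two functions holds at all but finitely many points. Let $\Lambda$ be $\omega^\omega$ with the pointwise order. We denote by $\Lambda^{(j)}$ the set of tuples $\bar g=(g_0,\ldots,g_j)$ with $g_0\leq\cdots\leq g_j$, so that $\Lambda^{(-1)}$ contains only the empty tuple. Deleting $g_i$ from $\bar g$ gives $\bar g^i$. For $g\in\Lambda$ let
\[
a_g=\{(k,m)\in\omega\times\omega\colon m\leq g(k)\}.
\]
The system $\mathbf A$ consists of the groups $\bigoplus_{a_g}\zet$, for $g\in\Lambda$, with the restriction maps.

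\begin{definition}
For $j\geq 0$, let $\mathbf P^{(j)}$ be the group of all families $y=(y_{\bar g}\colon \bar g\in\Lambda^{(j)})$ of functions $y_{\bar g}\colon a_{g_0}\to\zet$. Let $\mathbf A^{(j)}$ be the subgroup of those $y$ for which every $y_{\bar g}$ has finite support. Define $\delta\colon\mathbf P^{(j)}\to\mathbf P^{(j+1)}$ by
\[
(\delta y)_{\bar g}=\sum_{i\leq j+1}(-1)^i\, y_{\bar g^i}\restriction a_{g_0}.
\]
Then $\delta\circ\delta=0$, and for $n\geq1$ we set
\[
{\lim}^n\mathbf A=\{x\in\mathbf A^{(n)}\colon\delta x=0\}\,/\,\delta(\mathbf A^{(n-1)}).
\]
\end{definition}

The next lemma is one direction of the usual description of ${\lim}^n\mathbf A$ by families that are coherent modulo finite (see \cite[Theorem 3.3]{Bergfalk}).

\begin{lemma}\label{L.trivial}
Let $n\geq1$ and assume ${\lim}^n\mathbf A=0$. If $y\in\mathbf P^{(n-1)}$ and $\delta y\in\mathbf A^{(n)}$, then there are functions $\psi_{\bar h}\colon\omega\times\omega\to\zet$, for $\bar h\in\Lambda^{(n-2)}$, such that for all $\bar g\in\Lambda^{(n-1)}$
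\[
y_{\bar g}=_*\sum_{i<n}(-1)^i\psi_{\bar g^i}\quad\text{on }a_{g_0}.
\]
\end{lemma}

\begin{proof}
Since $\delta\delta y=0$, there is $z\in\mathbf A^{(n-1)}$ with $\delta z=\delta y$. Put $t=y-z$. For $p\in\omega\times\omega$, let $e_p$ be the least $g\in\Lambda$ with $p\in a_g$. Let $\psi_{\bar h}(p)=t_{e_p,\bar h}(p)$ if $(e_p,\bar h)\in\Lambda^{(n-1)}$, and let $\psi_{\bar h}(p)=0$ otherwise. For $p\in a_{g_0}$ we have $e_p\leq g_0$ and
\[
0=(\delta t)_{e_p,\bar g}(p)=t_{\bar g}(p)-\sum_{i<n}(-1)^i\psi_{\bar g^i}(p).
\]
As $t_{\bar g}=_*y_{\bar g}$, we are done.
\end{proof}

We now set up the order in which the coherent family will be built. For a set of ordinals $X$, we write $\cof(X)$ for the cofinality of its order type and $[X]^n$ for the set of its $n$-element subsets. The model case of the lemma is $n=1$ and $X=\omega_1$, with the usual order and $C(\{\alpha\})=\alpha$.

\begin{lemma}\label{L.order}
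Let $n\geq0$ and let $X$ be a set of at most $\aleph_n$ ordinals. There are a well-ordering $\prec$ of $[X]^n$ and countable sets $C(u)\subseteq X\setminus u$, for $u\in[X]^n$, with the following properties.
\begin{enumerate}
\item\label{last} If $w\subseteq X$ is finite and $u\in[w]^n$, then $u$ is the $\prec$-largest element of $[w]^n$ if and only if $w\setminus u\subseteq C(u)$.
\item\label{free} If $\cof(X)=\aleph_n$ and $F$ assigns a countable set to each finite subset of $X$, then some $u\in[X]^n$ is both
\begin{itemize}
\item \emph{high}, meaning that $\gamma<\alpha$ for all $\gamma\in C(u)$ and $\alpha\in u$, and
\item \emph{$F$-free}, meaning that $\alpha\notin F(u\setminus\{\alpha\})$ for all $\alpha\in u$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$, put $C(\emptyset)=X$.

Let $n>0$, and enumerate $X$ without repetitions as $(x_\xi\colon\xi<|X|)$. If $\cof(X)=\aleph_n$, arrange that $x_\xi$ is larger than all earlier terms whenever $\xi$ is a limit ordinal. This is possible because sets of size less than $\aleph_n$ are bounded in $X$, and the successor steps suffice to list the remaining elements. Each $X_\xi=\{x_\eta\colon\eta<\xi\}$ has size at most $\aleph_{n-1}$, so the inductive hypothesis provides $\prec_\xi$ and $C_\xi$ on $[X_\xi]^{n-1}$. Every $u\in[X]^n$ can be written uniquely as
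\[
u=v\cup\{x_\xi\},\quad\text{with } v\in[X_\xi]^{n-1}.
\]
Order these sets first by $\xi$ and then by the position of $v$ in $\prec_\xi$. Put $C(u)=C_\xi(v)$.

To check \eqref{last}, note that such a set $u$ is largest in $[w]^n$ exactly when $w\setminus\{x_\xi\}\subseteq X_\xi$ and $v$ is $\prec_\xi$-largest in $[w\setminus\{x_\xi\}]^{n-1}$. By induction, this is equivalent to $w\setminus u\subseteq C_\xi(v)$.

For \eqref{free}, consider the $\xi<\omega_n$ which are limits of limit ordinals and satisfy $F(v)\cap X\subseteq X_\xi$ for all finite $v\subseteq X_\xi$. They form a club, so we may fix one of cofinality $\aleph_{n-1}$. The $x_\eta$, for limit $\eta<\xi$, are increasing and cofinal in $X_\xi$, whence $\cof(X_\xi)=\aleph_{n-1}$. By induction, some $v\in[X_\xi]^{n-1}$ is high with respect to $C_\xi$ and free for the map $v'\mapsto F(v'\cup\{x_\xi\})$. Then $v\cup\{x_\xi\}$ is high, because $x_\xi$ lies above $X_\xi$, and it is $F$-free, because $x_\xi\notin F(v)$.
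\end{proof}

\section{The inverse system $\mathbf A$}\label{S.A}

Fix $n\geq1$, and fix $\prec$ and $C$ as in Lemma~\ref{L.order} for $X=\omega_n$. Throughout this section $(f_\alpha\colon\alpha<\omega_n)$ is a \emph{scale}, that is, a $<_*$-increasing sequence which is $\leq_*$-cofinal in $\omega^\omega$. Such a sequence exists if and only if $\mathfrak b=\mathfrak d=\aleph_n$.

For $w=\{\alpha_0<\cdots<\alpha_j\}\subseteq\omega_n$, let $w^i=w\setminus\{\alpha_i\}$ and $a_w=\bigcap_{\alpha\in w}a_{f_\alpha}$. Given functions $\varphi_u\colon\omega\times\omega\to\zet$, for $u\in[w]^j$, we write
\[
(d\varphi)_w=\sum_{i\leq j}(-1)^i\varphi_{w^i}.
\]
As usual, $d\circ d=0$. For $\psi\colon\omega\times\omega\to\zet$ and $f\in\omega^\omega$, let $\psi[f]\in\zet^\omega$ list the values of $\psi$ on the graph of $f$:
\[
\psi[f](k)=\psi(k,f(k)).
\]

\begin{lemma}\label{L.build}
Let $r_u\in\zet^\omega$, for $u\in[\omega_n]^n$, be arbitrary. There are functions $\varphi_u\colon\omega\times\omega\to\zet$, for $u\in[\omega_n]^n$, such that
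\begin{enumerate}
\item[(i)] $(d\varphi)_w=_*0$ on $a_w$, for every $w\in[\omega_n]^{n+1}$,
\item[(ii)] $\varphi_u[f_{\min u}]=r_u$, for every high $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define the $\varphi_u$ by recursion along $\prec$, securing (i) for $w$ when we reach the largest element of $[w]^n$. By Lemma~\ref{L.order}\eqref{last}, the sets to be treated at stage $u$ are the $u\cup\{\gamma\}$ with $\gamma\in C(u)$. For each of them we can write
\[
(d\varphi)_{u\cup\{\gamma\}}=\pm(\varphi_u-\theta_\gamma),
\]
where $\theta_\gamma$ is a signed sum of functions that are already defined. So we need $\varphi_u=_*\theta_\gamma$ on $b_\gamma=a_{u\cup\{\gamma\}}$, for all $\gamma\in C(u)$.

These demands are pairwise compatible. Indeed, let $\gamma,\gamma'\in C(u)$ be distinct, and let $w=u\cup\{\gamma,\gamma'\}$. By Lemma~\ref{L.order}\eqref{last}, all elements of $[w]^n$ other than $u$ precede $u$. Hence (i) already holds for $w\setminus\{\alpha\}$ whenever $\alpha\in u$. For any choice of $\varphi_u$, the identity $(dd\varphi)_w=0$ reads
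\[
\pm(\varphi_u-\theta_\gamma)\pm(\varphi_u-\theta_{\gamma'})+\sum_{\alpha\in u}\pm(d\varphi)_{w\setminus\{\alpha\}}=0.
\]
Substituting $\theta_\gamma$ for $\varphi_u$ gives $\theta_\gamma=_*\theta_{\gamma'}$ on $a_w=b_\gamma\cap b_{\gamma'}$.

Now list $C(u)$ in order type at most $\omega$. Let $\varphi_u(p)=\theta_\gamma(p)$ for the first $\gamma$ in the list with $p\in b_\gamma$, and let $\varphi_u(p)=0$ if there is none. Each $\gamma$ has finitely many predecessors in the list, so $\varphi_u=_*\theta_\gamma$ on $b_\gamma$.

Finally, if $u$ is high, redefine $\varphi_u$ on the graph of $f_{\min u}$ so that (ii) holds. For $\gamma\in C(u)$ we have $f_\gamma<_*f_{\min u}$, so this changes only finitely many values on $b_\gamma$.
\end{proof}

The following property of the reals $r_u$ will make this family nontrivial.

\begin{definition}\label{D.ind}
A family $(r_u\colon u\in I)$ in $\zet^\omega$ is \emph{independent over} a set $D\subseteq\omega^\omega$ if one can assign a countable set $s(\psi)\subseteq I$ to each $\psi\colon\omega\times\omega\to\zet$ in such a way that
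\[
r_u=_*\sum_{i<l}(-1)^i\psi_i[f]\quad\text{implies}\quad u\in\bigcup_{i<l}s(\psi_i),
\]
for all $u\in I$, all $f\in D$ and all finite sequences $\psi_0,\ldots,\psi_{l-1}$.
\end{definition}

\begin{theorem}\label{T.A}
If a family of at least $\aleph_n$ reals is independent over a scale $(f_\alpha\colon\alpha<\omega_n)$, then ${\lim}^n\mathbf A\neq0$.
\end{theorem}

\begin{proof}
Independence passes to subfamilies, so we may take the family to be $(r_u\colon u\in[\omega_n]^n)$. Let $s$ witness its independence, and let $(\varphi_u)$ be given by Lemma~\ref{L.build}.

For $g\in\Lambda$, let $\rho(g)$ be the least $\alpha$ with $g\leq_*f_\alpha$. The map $\rho$ is monotone. Define $y\in\mathbf P^{(n-1)}$ by
\[
y_{\bar g}=
\begin{cases}
\varphi_{\{\rho(g_0),\ldots,\rho(g_{n-1})\}}\restriction a_{g_0}&\text{if the $\rho(g_i)$ are distinct,}\\
0&\text{otherwise.}
\end{cases}
\]
To see that $\delta y\in\mathbf A^{(n)}$, let $\bar g\in\Lambda^{(n)}$. If $\rho(g_i)=\rho(g_{i+1})$ for some $i$, then the terms of $(\delta y)_{\bar g}$ with indices $i$ and $i+1$ cancel, and the others are zero. If not, the $\rho(g_i)$ form a set $w\in[\omega_n]^{n+1}$, and $(\delta y)_{\bar g}=(d\varphi)_w\restriction a_{g_0}$. This function has finite support by (i), since $a_{g_0}\setminus a_w$ is finite.

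Assume towards a contradiction that ${\lim}^n\mathbf A=0$, and let $(\psi_{\bar h})$ be given by Lemma~\ref{L.trivial}. For $v=\{\beta_0<\cdots<\beta_{n-2}\}\in[\omega_n]^{n-1}$, only countably many $\bar h\in\Lambda^{(n-2)}$ satisfy $h_j=_*f_{\beta_j}$ for all $j$. Let $F(v)\subseteq\omega_n$ be the union of all the $n$-element sets that belong to $s(\psi_{\bar h})$ for some such $\bar h$. Then $F(v)$ is countable. On finite sets of other sizes, let $F$ take the value $\emptyset$.

By Lemma~\ref{L.order}\eqref{free}, there is a high and $F$-free set $u=\{\alpha_0<\cdots<\alpha_{n-1}\}$. By changing finitely many values of each $f_{\alpha_i}$ to $0$, we obtain $\bar g\in\Lambda^{(n-1)}$ with $g_i=_*f_{\alpha_i}$. Then $\rho(g_i)=\alpha_i$, and $a_{g_0}$ contains all but finitely many points of the graph of $f_{\alpha_0}$. By (ii) and the choice of the $\psi_{\bar h}$,
\[
r_u=\varphi_u[f_{\alpha_0}]=_*\sum_{i<n}(-1)^i\psi_{\bar g^i}[f_{\alpha_0}].
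\]
Independence gives $i<n$ with $u\in s(\psi_{\bar g^i})$. But then $\alpha_i\in u\subseteq F(u^i)$, although $u$ is $F$-free.
\end{proof}

\section{The consistency result}\label{S.cons}

Let $\kappa$ be an infinite cardinal. To add $\kappa$ random reals is to force with the measure algebra of $(2^\omega)^\kappa$, taken with the usual product measure. Let $r=(r_\xi\colon\xi<\kappa)$ be the generic sequence. We use the following standard facts (see \cite{Kunen} or \cite[Chapter 3]{BJ}).
\begin{enumerate}
\item[(a)] The forcing is c.c.c., and every element of $\omega^\omega$ in $V[r]$ is bounded by one in $V$.
\item[(b)] Every real in $V[r]$ has the form $B(r\restriction S)$, where $S\in V$ is a countable subset of $\kappa$ and $B$ is a Borel function coded in $V$.
\item[(c)] For such $S$, the sequence $r\restriction S$ lies in no null Borel subset of $(2^\omega)^S$ coded in $V$.
\end{enumerate}

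\begin{lemma}\label{L.random}
In $V[r]$, the family $(r_\xi\colon\xi<\kappa)$ is independent over $\omega^\omega\cap V$.
\end{lemma}

\begin{proof}
For each $\psi\colon\omega\times\omega\to\zet$, let $s(\psi)$ be a set $S$ as in (b). Suppose that $f\in\omega^\omega\cap V$ and that $\xi$ is not in $S=\bigcup_{i<l}s(\psi_i)$. Then $\sum_{i<l}(-1)^i\psi_i[f]=B(r\restriction S)$ for some Borel function $B\colon(2^\omega)^S\to\zet^\omega$ coded in $V$. The Borel set
\[
\{(x,t)\in(2^\omega)^S\times2^\omega\colon t=_*B(x)\}
\]
has countable vertical sections, so it is null by Fubini's theorem. By (c), applied to $S\cup\{\xi\}$, it does not contain $(r\restriction S,r_\xi)$.
\end{proof}

\begin{theorem}\label{T.random}
Let $n\geq1$ and suppose that $\mathfrak b=\mathfrak d=\aleph_n$ in $V$. Then ${\lim}^n\mathbf A\neq0$ in the extension of $V$ by $\kappa$ random reals, for every $\kappa\geq\aleph_n$.
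\end{theorem}

\begin{proof}
By (a), cardinals are preserved, and a scale of length $\omega_n$ in $V$ remains a scale in $V[r]$. Apply Lemma~\ref{L.random} and Theorem~\ref{T.A} in $V[r]$.
\end{proof}

\begin{remark*}
If $\kappa=(2^{\aleph_n})^V$, then counting names shows that $2^{\aleph_0}=2^{\aleph_n}=\kappa$ in the extension. Weak diamond on a subset of $\omega_{k+1}$ implies $2^{\aleph_k}<2^{\aleph_{k+1}}$. So in this model ${\lim}^n\mathbf A\neq0$, while all the weak diamonds assumed in \cite{VV} fail.
\end{remark*}

\begin{proof}[Proof of Theorem~\ref{T.main}]
By Hechler's theorem (\cite{Hechler}), if $\ZFC$ is consistent then so is $\ZFC+\mathfrak b=\mathfrak d=\aleph_n$. Add $\aleph_n$ random reals to a model of this theory and apply Theorem~\ref{T.random}.
\end{proof}

\end{document}
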